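# Blok's dichotomy beyond complete additivity, and the completeness of transitive logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday and Litak proved Blok's dichotomy for completely additive modal algebras. We prove it for the class of all modal algebras that are atomic, *or* completely additive, *or* σ-complete. We also determine how much transitivity rules out incompleteness for atomic and completely additive algebras. Such incompleteness occurs among 2-transitive logics, whereas every normal extension of wK4, and hence of K4, is the logic of an atomic algebra admitting residuals. This answers a question of Holliday and Litak and solves Wolter's problem on minimal tense extensions. In contrast, van Benthem's weak second-order logic is not conservative over a certain finitely axiomatized extension of GL.

## 1. Introduction

A *logic* is a normal unimodal logic. An *operator* on a Boolean algebra is a unary map preserving finite joins, including $0$. A *modal algebra* has one operator $\Diamond$, with dual $\Box$. We use the following classes of algebras:

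- $\mathcal A$: the atomic algebras;
- $\mathcal C$ and $\omega\mathcal C$: the complete and the σ-complete algebras;
- $\mathcal V$: the completely additive algebras, whose operators preserve all existing joins;
- $\mathcal T$: the modal algebras *admitting residuals*, that is, having a map $\mathbf p$ such that $a\le\Box y$ iff $\mathbf p a\le y$.

Juxtaposition denotes intersection. We have $\mathcal T\subseteq\mathcal V$, and $\mathcal{CAV}$ consists of the algebras of Kripke frames. Call an algebra **tame** if it belongs to the union $\mathcal A\cup\mathcal V\cup\omega\mathcal C$.

A logic is *$\mathcal X$-complete* if it is the logic of a subclass of $\mathcal X$. Its *degree of $\mathcal X$-incompleteness* is the number of logics validated by exactly the same members of $\mathcal X$.

A pair of logics $(L_1,L_2)$ is a *splitting pair* if every logic $L$ satisfies exactly one of $L\subseteq L_1$ and $L_2\subseteq L$. Then $L_2$ is a *splitting*. A *join-splitting* is a join of a possibly empty family of splittings. The logics of the irreflexive point and the reflexive point are $\mathsf{Ver}$ and $\mathsf{Triv}$.

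Write $\Diamond^{\le n}p=p\vee\Diamond p\vee\dots\vee\Diamond^np$, define $\Box^{\le n}$ dually, and put $\boxdot p=p\wedge\Box p$. A logic is *$n$-transitive* if it contains $\Diamond^{n+1}p\to\Diamond^{\le n}p$. The least 1-transitive logic is $\mathsf{wK4}$, which is contained in $\mathsf{K4}$.

### Previous results

Blok [2] proved that a consistent logic has degree of $\mathcal{CAV}$-incompleteness $1$ if it is a join-splitting, and $2^{\aleph_0}$ otherwise. This dichotomy was extended to $\mathcal{CA}$ by Chagrova [4], to $\mathcal T$ by Zakharyaschev, Wolter and Chagrov [16], and to $\omega\mathcal C$ and $\mathcal{AV}$ by Litak [11]. Holliday and Litak [7] proved that $\mathcal V$-incomplete logics exist and extended the dichotomy to $\mathcal V$. Logics that are $\mathcal A$-incomplete were constructed by Kracht and Kowalski [9] and by Venema [14].

Holliday and Litak [7, §10] leave open:

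1. whether the dichotomy holds for $\mathcal A$;
2. whether some extension of $\mathsf{K4}$ is $\mathcal{AT}$-incomplete;
3. whether van Benthem's weak second-order consequence [1] is conservative over all extensions of $\mathsf{K4}$.

Wolter [15, p. 158] asked whether the map sending a logic to its minimal tense extension is injective on the extensions of $\mathsf{K4}$. Chen and Takahashi [5] record this as open in 2026.

### New results

**Theorem 1.** Let $L$ be a consistent logic that is not a join-splitting. There are $2^{\aleph_0}$ pairwise incomparable logics properly contained in $L$, each having exactly the same tame algebras as $L$.

Consequently, Blok's dichotomy holds for every class $\mathcal X$ with
$$\mathcal{CAV}\subseteq\mathcal X\subseteq\mathcal A\cup\mathcal V\cup\omega\mathcal C .$$

This contains all the unimodal dichotomies listed above, with one family of witnesses for all of them, and it settles the case $\mathcal X=\mathcal A$.

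**Theorem 2.**

(a) Every $\mathsf{wK4}$-algebra embeds into an $\mathcal{AT}$-algebra with the same universal first-order theory. Hence every 1-transitive logic is $\mathcal{AT}$-complete, and in particular $\mathcal A$-complete and $\mathcal V$-complete.

(b) There are $2^{\aleph_0}$ 2-transitive logics properly contained in $\mathsf{Ver}$ that have exactly the same tame algebras as $\mathsf{Ver}$.

Part (a) answers question 2 and Wolter's question; see Corollary 10. Lattice-completeness cannot be added to it, since some extensions of $\mathsf{S4}$ are $\mathcal C$-incomplete [10]. The logic of van Benthem's frame is already 2-transitive and $\mathcal V$-incomplete [7]. The new point in (b) is the simultaneous failure for all three classes.

**Theorem 3.** Weak second-order logic is not conservative over some finitely axiomatized extension of $\mathsf{GL}$.

Besides first-order compactness and the standard representation theorems, we use the following published facts. The first three are due to Blok [2]; see also [3, §10.5] and [7, §7.1].

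- **(B1)** Every join-splitting is the logic of a class of finite Kripke frames.
- **(B2)** If $\mathfrak H$ is a finite rooted frame without cycles, then $\mathrm{Log}\,\mathfrak H$ is the first member of a splitting pair. A loop counts as a cycle.
- **(B3)** A consistent join-splitting has degree of $\mathcal{CAV}$-incompleteness $1$.
- **(M)** Every consistent logic is contained in $\mathsf{Ver}$ or in $\mathsf{Triv}$ (Makinson [12]).

## 2. Varieties with no nontrivial tame member

We first construct algebras with eight operators. They combine three known kinds of obstruction: an ultrafilter that misses all last points [1, 7], a definable ascending sequence [10, 11], and a term that splits nonzero elements [9, 14].

Let $\Omega$ be the linear order
$$0<1<2<\dots<-3<-2<-1$$
of type $\omega+\omega^*$. Every nonempty finite or cofinite subset of $\Omega$ has a least and a greatest element. Every ray $\{j:j<n\}$ or $\{j:j>n\}$ is finite or cofinite.

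Let $X$ be the set of cofinite subsets of $\Omega$, regarded as points outside $\Omega$. For $n\in\Omega$ put $X_n=\{x\in X:n\in x\}$. Let $\mathcal H$ be the field of subsets of $X$ generated by the $X_n$. Then:

$(*)$ If $\varnothing\ne Y\in\mathcal H$, both $Y\cap X_n$ and $Y\setminus X_n$ are nonempty for all but finitely many $n$.

Indeed, if $X_n$ does not occur in a fixed Boolean expression for $Y$, then adding $n$ to a point of $Y$, or removing it, gives another point of $Y$.

Fix $I\subseteq\omega$. The elements of $\mathfrak S_I$ are the sets $a=Q\cup Y$, where $Q\subseteq\Omega$ is finite or cofinite and $Y\in\mathcal H$. The top element is $1=\Omega\cup X$. The operators are:

$$
\begin{aligned}
Ea&=1\text{ if }a\neq0,\text{ and }0\text{ otherwise},\\
Ma&=1\text{ if }Q\text{ is cofinite, and }0\text{ otherwise},\\
Fa&=\{n\in\Omega: n<j\text{ for some }j\in Q\},\\
Pa&=\{n\in\Omega: n>j\text{ for some }j\in Q\},\\
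Ga&=Fa\cup(Q\cap I),\\
D^+a&=\{n\in\Omega:Y\cap X_n\neq\varnothing\},\\
D^-a&=\{n\in\Omega:Y\setminus X_n\ne\varnothing\},\\
Ha&=\textstyle\bigcup_{n\in Q}X_n .
\end{aligned}
$$

These maps preserve finite unions. They take values in the algebra for the following reasons. The sets $Fa$ and $Pa$ are rays or empty. The set $Ga$ differs from $Fa$ by at most the point $\max Q$. By $(*)$, the sets $D^\pm a$ are empty or cofinite. Finally, $Ha\in\mathcal H$ if $Q$ is finite, and $Ha=X$ if $Q$ is cofinite. In particular $H1=X$.

**Lemma 4.**

(i) No nontrivial algebra satisfying all equations of $\mathfrak S_I$ is tame.

(ii) If $I\ne J$, some variable-free equation holds in $\mathfrak S_I$ and fails in $\mathfrak S_J$.

*Proof.* Define the terms
$$\ell(x)=x\wedge\neg Fx,\qquad s(x)=H\ell(D^+x\wedge D^-x),$$
$$c_n=\neg H1\wedge P^n1\wedge\neg P^{n+1}1\qquad(n\in\omega).$$
In $\mathfrak S_I$ we have $c_n=\{n\}$. Also $\ell(Q\cup Y)=\{\max Q\}\cup Y$, where $\{\max Q\}$ is omitted if $Q$ is empty. For nonempty $Y\in\mathcal H$ we have $s(Y)=X_n$, where $n$ is the greatest index for which $X_n$ splits $Y$ as in $(*)$.

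Thus $\mathfrak S_I$ satisfies the following laws, all expressible as equations:

1. $x\le E\ell(x)$;
2. $M\ell(x)=0$ and $M1=1$;
3. $Ec_0=1$, and $c_n\le Fc_{n+1}$ for every $n\in\omega$;
4. $EH1=1$, and $y\le E(y\wedge s(y))\wedge E(y\wedge\neg s(y))$, where $y=x\wedge H1$.

Let $\mathfrak B$ be a nontrivial algebra satisfying the equations of $\mathfrak S_I$. By law 1, $x\ne0$ implies $0\ne\ell(x)\le x$.

*$\mathfrak B$ is not completely additive.* If $u$ is an upper bound of all the $\ell(x)$, then $\ell(\neg u)\le u\wedge\neg u=0$, so $u=1$. Hence $\bigvee_x\ell(x)=1$. By law 2, $M$ does not preserve this join.

*$\mathfrak B$ is not σ-complete.* Suppose $x=\bigvee_nc_n$ exists. By law 3, $x\neq0$ and $c_n\le Fc_{n+1}\le Fx$ for all $n$. So $x\le Fx$ and $\ell(x)=0$, a contradiction.

*$\mathfrak B$ is not atomic.* By law 4, $H1\ne0$, and $s(y)$ splits every nonzero $y\le H1$ into two nonzero parts.

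For (ii), note that $c_n\wedge Gc_n$ equals $c_n$ in $\mathfrak S_I$ if $n\in I$, and equals $0$ otherwise. ∎

## 3. Transfer to one modality

The coding below is a variant of Thomason's simulation of several modalities by one [13].

List the eight operators as $f_1,\dots,f_8$. By the Jónsson–Tarski theorem, we may regard $\mathfrak S_I$ as a field $\mathcal P$ of subsets of a set $Z$, with $f_iY=(R_i^I)^{-1}[Y]$ for relations $R^I_i$ on $Z$. The Boolean reduct does not depend on $I$, so neither do $Z$ and $\mathcal P$. The nine sets $Z_i=Z\times\{i\}$, for $0\le i\le8$, are called *layers*.

A *host* is a finite set $N$ of further points together with arrows of three kinds: between points of $N$, from a point of $N$ to a layer, and from a layer to a point of $N$. An arrow to or from a layer stands for arrows to or from all its points.

A host determines a general frame $\mathfrak G_I$ on $W=N\cup Z_0\cup\dots\cup Z_8$. Its relation consists of the host arrows and, for $1\le i\le 8$, the arrows
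$$(z,0)\to(z,i)\ \text{ for all }z,\qquad (z,i)\to(z',0)\ \text{ whenever }zR_i^Iz'.$$
A set $Y\subseteq W$ is admissible if each trace $Y_i=\{z:(z,i)\in Y\}$ belongs to $\mathcal P$.

The admissible sets are closed under $\Diamond$. Indeed, if a layer has an arrow to a point of $Y\cap N$, the trace of $\Diamond Y$ on that layer is $Z$. Otherwise the trace is $Y_1\cup\dots\cup Y_8$ for layer $0$, and $f_iY_0$ for layer $i\ge1$.

Call a host *suitable for $L$* if the following two conditions hold.

- **(S1)** No $\mathfrak G_I$ validates $L$.
- **(S2)** For each $\psi\in L$ there are a number $m$ and formulas $\sigma_0,\dots,\sigma_8$, using only variables of $\psi$, with the following property. For every $I$, whenever an admissible valuation on $\mathfrak G_I$ refutes $\psi$ at a point $w$:
  - each $\sigma_i$ is true exactly on $Z_i$;
  - $w$ reaches a point of $Z_0$ in at most $m$ steps;
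  - every point of $Z_0$ reaches $w$ in at most $m$ steps.

**Lemma 5.** Given a host suitable for $L$, the logics $L_I=L\cap\mathrm{Log}\,\mathfrak G_I$, for $I\subseteq\omega$, are pairwise incomparable proper sublogics of $L$. Each has the same tame algebras as $L$.

*Proof.* The inclusions are proper by (S1). For $\psi\in L$, take $m$ and the $\sigma_i$ from (S2), and put
$$\gamma=\sigma_0\wedge\Diamond^{\le m}\neg\psi .$$
Then $\neg\gamma\in L$. In an admissible model on $\mathfrak G_I$, the formula $\gamma$ is true exactly on $Z_0$ if $\psi$ fails somewhere, and is true nowhere otherwise. By (S2), and since $\psi\in L$,
$$\neg\psi\to\Diamond^{\le m}\gamma\ \in L_I.\tag{1}$$

Translate terms of $\mathfrak S_I$, written in variables not occurring in $\psi$, as follows:
$$x^*=\gamma\wedge x,\qquad 0^*=\bot,\qquad(\neg\tau)^*=\gamma\wedge\neg\tau^*,\qquad(\tau\vee\rho)^*=\tau^*\vee\rho^*,$$
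$$(f_i\tau)^*=\gamma\wedge\Diamond(\sigma_i\wedge\Diamond\tau^*).$$
Suppose $\psi$ fails somewhere in an admissible model on $\mathfrak G_I$. Interpret each variable in $\mathfrak S_I$ by the trace of its truth set on $Z_0$. By induction, $\tau^*$ is true exactly on the copy in $Z_0$ of the value of $\tau$. The operator step uses the fact that $(z,i)$ is the only successor of $(z,0)$ in $Z_i$. Since also $\neg\gamma\in L$, we obtain
$$\gamma\to(\tau^*\leftrightarrow\rho^*)\ \in L_I\quad\text{whenever }\mathfrak S_I\models\tau=\rho.\tag{2}$$

Let $I\ne J$. Choose $\psi\in L$ refuted in $\mathfrak G_J$, and an equation as in Lemma 4(ii). The corresponding formula (2) belongs to $L_I$ and is refuted in $\mathfrak G_J$. Hence $L_I\not\subseteq L_J$.

It remains to show that an algebra $\mathfrak A$ validating $L_I$ but not $L$ is not tame. Choose $\psi\in L$ and values of its variables in $\mathfrak A$ for which $\neg\psi\neq0$. Let $g$ and $s_i$ be the resulting values of $\gamma$ and $\sigma_i$. By (1), $g\neq0$.

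Let $\mathfrak B$ be the relative Boolean algebra $\{x\in\mathfrak A:x\le g\}$, with operators
$$f_ix=g\wedge\Diamond(s_i\wedge\Diamond x).$$
For arguments below $g$, the value of $\tau^*$ in $\mathfrak A$ is the value of $\tau$ in $\mathfrak B$. By (2), $\mathfrak B$ satisfies all equations of $\mathfrak S_I$. By Lemma 4(i), it is not tame.

If $\mathfrak A$ is atomic or σ-complete, then so is $\mathfrak B$. The same holds for complete additivity: joins in $\mathfrak B$ are joins in $\mathfrak A$, and meeting with a fixed element preserves all existing joins in a Boolean algebra. Therefore $\mathfrak A$ is not tame. ∎

## 4. The incompleteness theorems

### Proof of Theorem 2(b)

Let $N=\{e,h,d_0,\dots,d_9\}$, with the following host arrows:

- $h$ sees every point of $W$;
- every point other than $e$ sees $h$;
- $d_{j+1}\to d_j$ for $j<9$;
- $Z_i\to d_0$ and $Z_i\to d_{i+1}$ for $0\le i\le8$.

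The point $e$ is the only dead end, and only $h$ sees it. Thus $\eta=\Diamond\Box\bot$ defines $\{h\}$. Put
$$\delta_0=\Diamond\eta\wedge\Box\eta,\qquad\delta_{j+1}=\Diamond\delta_j\wedge\Box(\delta_j\vee\eta),\qquad\sigma_i=\neg\eta\wedge\Diamond\delta_0\wedge\Diamond\delta_{i+1}.$$
The point $h$ and all layer points see at least two distinct points $d_j$. It follows by induction that $\delta_j$ defines $\{d_j\}$. Hence $\sigma_i$ defines $Z_i$.

A formula of $\mathsf{Ver}$ can fail only at a point other than $e$. Each such point reaches every point in exactly two steps, through $h$. So (S2) holds with $m=2$. Condition (S1) holds because $\Box\bot$ fails at $h$.

The formula $\Diamond^3p\to\Diamond^2p$ belongs to $\mathsf{Ver}$, and the same two-step property makes it valid in every $\mathfrak G_I$. Lemma 5 now gives the required logics. ∎

### Proof of Theorem 1

We unravel a finite countermodel and attach the layers beyond the modal depth of the refuted formula. This strategy goes back to Blok and to Chagrov and Zakharyaschev [3, §10.5], and is also used in [7, 11].

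**Step 1: a finite countermodel.** Let $L'$ be the join of all splittings contained in $L$. Then $L'\subsetneq L$. By (B1), some finite frame $\mathfrak F$ validates $L'$ and refutes a formula $\varphi\in L$ at a point $r$. Let $R$ be its relation.

Let $U$ be the set of points of $\mathfrak F$ from which no cycle can be reached, and let $C$ be its complement. Then $U$ is closed under successors, and each point of $C$ has a successor in $C$.

The subframe $\mathfrak H$ generated by any point of $U$ validates $L$. Otherwise, take the splitting pair $(\mathrm{Log}\,\mathfrak H,L_2)$ from (B2). We would have $L_2\subseteq L$, hence $L_2\subseteq L'\subseteq\mathrm{Log}\,\mathfrak H$, which is impossible for a splitting pair. In particular, $r\in C$.

We distinguish two cases.

- *Case I:* $L\subseteq\mathsf{Ver}$.
- *Case II:* $L\not\subseteq\mathsf{Ver}$. Then $L\subseteq\mathsf{Triv}$ by (M). Moreover $U=\varnothing$, since a nonempty $U$ would contain a dead end validating $L$.

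**Step 2: the host.** Let $n$ be the modal depth of $\varphi$, and put $t=n+|U|+2$. Let $N$ be the disjoint union
$$U\cup\big(C\times\{0,\dots,n\}\big)\cup\{d_0,\dots,d_{t+9}\}.$$
The host arrows are the following, where $x,y\in C$ and $u\in U$:

- the arrows of $R$ within $U$;
- $(x,j)\to u$ if $xRu$;
- $(x,j)\to(y,j+1)$ if $xRy$ and $j<n$;
- $(x,n)\to d_0$ and $(x,n)\to Z_0$;
- $Z_i\to d_t$ and $Z_i\to d_{t+1+i}$ for $0\le i\le8$;
- $d_{j+1}\to d_j$ for $j<t+9$;
- $d_1\to(x,j)$ for all $x$ and all $j\le n$;
- in Case II only, $d_0\to d_0$.

Call $W\setminus(U\cup\{d_0\})$ the *core*. Its complement is a generated subframe validating $L$. So formulas of $L$ can fail only in the core.

There is a number $m$, independent of $I$, such that every core point reaches every core point, and also $d_0$, in at most $m$ steps. To see this, note that each $(x,j)$ reaches level $n$ and then $Z_0$, each layer point sees $d_t$, and the chain descends to $d_1$. Conversely, $d_1$ sees every $(x,j)$. From level $n$ we reach every $(z,0)$ in one step, every $(z,i)$ in at most two, and $d_{t+9}$ in three. From $d_{t+9}$ we descend through the whole chain.

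**Step 3: condition (S1).** Copy the refuting valuation from $\mathfrak F$ to $U$ and to each level of $C\times\{0,\dots,n\}$. Make all variables false elsewhere. This valuation is admissible. By induction on $n-j$, the points $(x,j)$ and $x$ agree on all formulas of modal depth at most $n-j$. Hence $\varphi$ fails at $(r,0)$.

**Step 4: condition (S2).** Let $\psi\in L$. The two reachability conditions follow from Step 2. To define the layers, put
$$\nu=\Box\bot\quad\text{in Case I},\qquad\nu=\bigwedge_{q\text{ occurs in }\psi}\big(\Box^{\le m}q\vee\Box^{\le m}\neg q\big)\quad\text{in Case II}.$$
Consider an admissible model on $\mathfrak G_I$ in which $\psi$ fails somewhere. We claim that $\nu$ is true at $d_0$ and false throughout the core.

In Case I this is immediate. In Case II, $\nu$ holds at $d_0$ because $d_0$ sees only itself. Moreover, every point has a successor. If every variable of $\psi$ had a constant truth value on $W$, then $\psi$ would be evaluated everywhere as on a single reflexive point. It would then be true, since $L\subseteq\mathsf{Triv}$. So some variable of $\psi$ is not constant. As $U=\varnothing$, each core point reaches all of $W$ within $m$ steps, and therefore refutes $\nu$. This proves the claim.

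Now consider the length of a shortest path from a given point to a point satisfying $\nu$.

- On $U$ it is at most $|U|<t$, since $U$ is nonempty only in Case I and its points reach dead ends.
- On $C\times\{0,\dots,n\}$ it is at most $n+1<t$.
- At $d_j$ it is exactly $j$.
- On the layers it is $t+1$. Every layer point sees $d_t$, and every arrow leaving the union of the layers ends at some $d_j$ with $j\ge t$.

Consequently,
$$\delta_t=\Diamond^{\le t}\nu\wedge\neg\Diamond^{\le t-1}\nu$$
defines $\{d_t\}$. For $t\le j<t+9$, the only point whose set of successors is $\{d_j\}$ is $d_{j+1}$. So $\delta_{j+1}=\Diamond\delta_j\wedge\Box\delta_j$ defines $\{d_{j+1}\}$. Finally,
$$\sigma_i=\Diamond\delta_t\wedge\Diamond\delta_{t+1+i}$$
defines $Z_i$.

The host is therefore suitable for $L$, and Lemma 5 proves the first assertion of Theorem 1.

Now let $\mathcal X$ be as in the theorem. There are only $2^{\aleph_0}$ logics, so a consistent logic that is not a join-splitting has degree of $\mathcal X$-incompleteness exactly $2^{\aleph_0}$. Logics with the same $\mathcal X$-algebras have the same $\mathcal{CAV}$-algebras. Hence consistent join-splittings have degree $1$ by (B3). ∎

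## 5. Every weakly transitive logic is $\mathcal{AT}$-complete

We adjoin atoms and values of $\mathbf p$ one at a time. Enrichment by one element at a time is also used in proofs of the Kuznetsov–Muravitsky theorem for Heyting algebras; see [8]. Here each requirement on a new element is a universal sentence, and we use only extensions that preserve such sentences.

Throughout this section, $\mathfrak A$ is a $\mathsf{wK4}$-algebra, so $x\wedge\Box x\le\Box\Box x$. Call $u$ *open* if $u\le\Box u$. Finite meets of open elements are open, and weak transitivity says that every $\boxdot x$ is open. Say that $b$ *decides* $y$ if $b\le y$ or $b\le\neg y$. Below any nonzero element there is a nonzero element deciding each member of a given finite set.

A *polynomial* $t(x)$ is a term in one variable with parameters from $\mathfrak A$.

**Lemma 6.** If $u$ is open and $u\wedge x=u\wedge y$, then $u\wedge t(x)=u\wedge t(y)$ for every polynomial $t$.

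*Proof.* Use induction on $t$. The Boolean steps are immediate. For the modal step, $u\le\Box u$ gives $u\wedge\Box z=u\wedge\Box(u\wedge z)$ for all $z$. ∎

Write $\mathfrak A\preceq\mathfrak B$ if $\mathfrak A$ is a subalgebra of $\mathfrak B$ and every universal sentence with parameters from $\mathfrak A$ that holds in $\mathfrak A$ also holds in $\mathfrak B$. This relation is transitive. Each member of a $\preceq$-chain is $\preceq$ the union, since a counterexample to a universal sentence lies in some member of the chain.

**Lemma 7.** Let $\Phi(x,y)$ be a quantifier-free formula with parameters from $\mathfrak A$. Suppose that for every finite set $T$ of polynomials there is $b\in\mathfrak A$ such that $\Phi(b,t(b))$ holds for all $t\in T$. Then there are $\mathfrak B\succeq\mathfrak A$ and $b\in\mathfrak B$ with $\mathfrak B\models\forall y\,\Phi(b,y)$.

*Proof.* By compactness, some elementary extension $\mathfrak A'$ of $\mathfrak A$ contains an element $b$ satisfying $\Phi(b,t(b))$ for every polynomial $t$ over $\mathfrak A$. Let $\mathfrak B$ be the subalgebra generated by $\mathfrak A\cup\{b\}$. Its elements are exactly the $t(b)$, so $\mathfrak B\models\forall y\,\Phi(b,y)$. Universal sentences pass from $\mathfrak A$ to $\mathfrak A'$, and then to its subalgebra $\mathfrak B$. ∎

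For an element $a$ of a modal algebra, put
$$J_a=\{x:\ x\le a\text{ and }a\wedge\Diamond x=0\}.$$
This is an ideal, and membership in it is a quantifier-free condition.

**Lemma 8.** Let $a\in\mathfrak A$. Each of the following statements holds in some $\mathfrak B\succeq\mathfrak A$.

- **(R1)** There is a least open element above $a$.
- **(R2)** The ideal $J_a$, computed in $\mathfrak B$, has a greatest element.
- **(R3)** If $a\neq0$, there is an atom below $a$.

*Proof.* In each case we specify $\Phi$, fix a finite set $T$ of polynomials, and find an element $b$ as required by Lemma 7.

**(R1).** Let $\Phi(x,y)$ say: $x$ is open, $a\le x$, and if $y$ is open and $a\le y$, then $x\le y$. Put
$$b=\bigwedge\{\boxdot t(1):\ t\in T,\ a\le\boxdot t(1)\}.$$
Then $b$ is open and $a\le b$. Suppose $t\in T$, the element $t(b)$ is open, and $a\le t(b)$. Since $b\wedge b=b\wedge1$, Lemma 6 gives
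$$b\wedge t(b)=b\wedge\boxdot t(b)=b\wedge\boxdot t(1).$$
The left side is above $a$, so $a\le\boxdot t(1)$. By the definition of $b$, we get $b\le\boxdot t(1)$. The displayed equation now yields $b\le t(b)$.

**(R2).** Let $\Phi(x,y)$ say: $x\in J_a$, and if $y\in J_a$, then $y\le x$. Put
$$b=\bigvee\{a\wedge t(0):\ t\in T,\ a\wedge t(0)\in J_a\}.$$
Then $b\in J_a$. The open element $u=\boxdot\neg b$ satisfies $u\wedge b=0$. It also satisfies $a\wedge\neg b\le u$, because $a\wedge\Diamond b=0$. By Lemma 6,
$$a\wedge\neg b\wedge t(b)=a\wedge\neg b\wedge t(0).\tag{3}$$
Suppose $t\in T$ and $t(b)\in J_a$. By (3), $a\wedge t(0)\le b\vee t(b)$, and this join belongs to $J_a$. Hence $a\wedge t(0)\in J_a$, and so $a\wedge t(0)\le b$. Both sides of (3) are therefore $0$. Since $t(b)\le a$, we conclude that $t(b)\le b$.

**(R3).** Assume $a\ne0$. Let $\Phi(x,y)$ say: $0\ne x\le a$ and $x$ decides $y$. It suffices to find $c\le a$ and an open $u$ such that
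$$b:=c\wedge u\ \text{ is nonzero and decides }t(c)\text{ for every }t\in T.\tag{4}$$
Indeed, $u\wedge b=u\wedge c$ and $b\le u$, so Lemma 6 gives $b\wedge t(b)=b\wedge t(c)$. Thus $b$ also decides $t(b)$.

*Case 1: some nonzero $c\le a$ satisfies $c\wedge\Diamond c=0$.* Choose a nonzero $b\le c$ deciding all $t(c)$ for $t\in T$. Put $u=\boxdot(\neg c\vee b)$. Since $b\le c\le\Box\neg c$, we have $b\le u$. Also $c\wedge u\le b$. Hence $c\wedge u=b$, and (4) holds.

*Case 2: there is no such element.* For any $z$, the element $v=a\wedge\neg z\wedge\Box z$ satisfies $v\wedge\Diamond v\le\Box z\wedge\Diamond\neg z=0$. So $v=0$, which means that
$$a\wedge\Box z=a\wedge\boxdot z\quad\text{for all }z.\tag{5}$$

Write the polynomials in $T$ using only Boolean operations and $\Box$. Choose a nonzero $c\le a$ deciding all their parameters. List all their subterms that begin with $\Box$ as $\Box s_1(x),\dots,\Box s_k(x)$, and put $u_i=\boxdot s_i(c)$.

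Choose a maximal set $K\subseteq\{1,\dots,k\}$ such that $c\wedge\bigwedge_{i\in K}u_i\neq0$. Put $u=\bigwedge_{i\in K}u_i$, which is open, and $b=c\wedge u$. By maximality, $b$ decides every $u_i$. By (5), it decides every $\Box s_i(c)$. It also decides $c$ and the parameters. Each $t(c)$ is a Boolean combination of these elements, so (4) holds. ∎

**Lemma 9.** A $\mathsf{wK4}$-algebra satisfying (R1) and (R2) for every $a$ admits residuals.

*Proof.* Let ${\uparrow}a$ be the least open element above $a$, and let $n_a$ be the greatest element of $J_a$. Define
$$\mathbf pa={\uparrow}a\wedge\neg n_a .$$
We have $a\le{\uparrow}a\le\Box{\uparrow}a$ and $a\le\Box\neg n_a$. Hence $a\le\Box\mathbf pa$, so $\mathbf pa\le y$ implies $a\le\Box y$.

Conversely, suppose $a\le\Box y$. Then $a$ lies below the open element $\boxdot(a\vee y)$, so ${\uparrow}a\le a\vee y$. Also $a\wedge\neg y\in J_a$, so $\neg n_a\le\neg a\vee y$. Therefore
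$$\mathbf pa\le(a\vee y)\wedge(\neg a\vee y)=y.\qquad∎$$

### Proof of Theorem 2(a)

Put $\mathfrak A_0=\mathfrak A$. Given $\mathfrak A_k$, well-order the requirements (R1)–(R3) for all $a\in\mathfrak A_k$. Meet them successively by Lemma 8, taking unions at limit stages. All the algebras obtained are $\mathsf{wK4}$-algebras, since $\preceq$ preserves equations. Let $\mathfrak A_{k+1}$ be the union of this chain, and let $\mathfrak B=\bigcup_k\mathfrak A_k$.

Once an element $b$ meets a requirement for $a$, this fact is a universal sentence $\forall y\,\Phi(b,y)$ with parameters $a$ and $b$. It therefore remains true at all later stages and in $\mathfrak B$. So $\mathfrak B$ satisfies (R1)–(R3) for all its elements. It is atomic, and it admits residuals by Lemma 9.

Since $\mathfrak A\preceq\mathfrak B$, the two algebras have the same universal theory. Applying this to the Lindenbaum–Tarski algebra of a logic $L\supseteq\mathsf{wK4}$ gives an $\mathcal{AT}$-algebra whose logic is $L$. ∎

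The *minimal tense extension* $L.t$ is the least normal bimodal logic containing $L$ and the axioms $p\to\Box\Diamond^{-1}p$ and $\Diamond^{-1}\Box p\to p$.

**Corollary 10.** For every $L\supseteq\mathsf{wK4}$, the logic $L.t$ is conservative over $L$. In particular, $L\mapsto L.t$ is injective on the extensions of $\mathsf{K4}$.

*Proof.* Take a $\mathcal T$-algebra whose logic is $L$. The map $\mathbf p$ is left adjoint to $\Box$. Hence it is an operator and satisfies $a\le\Box\mathbf pa$ and $\mathbf p\Box a\le a$. Interpreting $\Diamond^{-1}$ by $\mathbf p$ gives an algebra for $L.t$ that refutes every unimodal formula outside $L$. ∎

**Corollary 11.** Every Heyting algebra embeds into a bi-Heyting algebra with the same universal theory in the Heyting language. Hence adding co-implication to any superintuitionistic logic is conservative.

*Proof.* By the McKinsey–Tarski representation, the given algebra consists of the open elements of an $\mathsf{S4}$-algebra $\mathfrak A$, with implication $\Box(\neg x\vee y)$. Take $\mathfrak B\succeq\mathfrak A$ as above. Universal sentences about the Heyting algebra of open elements translate into universal sentences about the modal algebra. So the open elements of $\mathfrak B$ form an extension with the same universal theory.

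For open $x,y,z$ in $\mathfrak B$, we have $x\le y\vee z$ iff ${\uparrow}(x\wedge\neg y)\le z$. Thus ${\uparrow}(x\wedge\neg y)$ is the required co-implication. ∎

## 6. Weak second-order logic is not conservative above GL

Translate a modal formula by the universal closure of its standard translation, quantifying over both points and sets. *Weak second-order logic* [1; 7, §8.1] extends first-order logic by the usual quantifier principles for set variables. Instantiation is restricted to formulas without set quantifiers, which may contain point and set parameters. It is *conservative over $L$* if every modal formula whose translation is derivable from the translations of the members of $L$ already belongs to $L$.

Recall that $\mathsf{GL}$ extends $\mathsf{K4}$ and is axiomatized by Löb's axiom $\Diamond p\to\Diamond(p\wedge\neg\Diamond p)$. Define
$$\beta=\boxdot(\Box\bot\to q),\qquad\kappa=\neg\beta\wedge\Diamond\beta,\qquad\alpha=\kappa\wedge\neg\Diamond\kappa .$$
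For any formula $\chi$, put
$$\lambda(\chi)=\Diamond(\beta\wedge\chi)\wedge\Diamond\big(\alpha\wedge\neg\Diamond(\beta\wedge\chi)\big).$$
Let $L_*$ be the extension of $\mathsf{GL}$ by the axiom
$$\lambda(p)\to\Diamond\lambda\big(\Diamond(\beta\wedge p)\big).\tag{6}$$
An axiom that forces an ascending chain in this way goes back to Fine [6]. For our axiom, the points at which $\lambda(p)$ can be satisfied are first-order definable from $q$. Theorem 3 follows from the next two lemmas.

**Lemma 12.** The translation of $\neg\lambda(p)$ is derivable in weak second-order logic from the translations of Löb's axiom and (6).

*Proof.* Keep the set variable for $q$ as a parameter, and write $\beta(y)$ and $\alpha(z)$ for the standard translations. Define
$$\theta(x):=\exists y\,\exists z\,\big(xRy\wedge xRz\wedge\beta(y)\wedge\alpha(z)\wedge\neg zRy\big).$$
For any $\chi$, the truth of $\lambda(\chi)$ at $x$ implies $\theta(x)$ by first-order logic: take witnesses $y$ and $z$ for its two conjuncts.

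Conversely, suppose $y$ and $z$ witness $\theta(x)$. Instantiate $p$ in (6) by $\{y\}$. The antecedent then holds at $x$. So a successor of $x$ satisfies an instance of $\lambda$, and hence satisfies $\theta$. We have derived
$$\forall x\,\big(\theta(x)\to\exists x'(xRx'\wedge\theta(x'))\big).$$
Now instantiate $p$ in Löb's axiom by $\theta$. If any point satisfied $\theta$, some point would satisfy $\theta$ and have no successor satisfying $\theta$, a contradiction. Hence $\forall x\,\neg\theta(x)$, and the translation of $\neg\lambda(p)$ follows. Both instantiations use formulas without set quantifiers. ∎

**Lemma 13.** $\neg\lambda(p)\notin L_*$.

*Proof.* With $\Omega$ as in §2, take a point $c$ and the sets
$$B=\{b_n:n\in\omega\},\qquad A=\{a_n:n\in\omega\}\cup\{a_\infty\},\qquad D=\{d_i:i\in\Omega\}.$$
Define a transitive relation on their union by the successor sets
$$
\begin{aligned}
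R(c)&=\varnothing,\\
R(b_n)&=\{b_j:j<n\},\\
R(a_n)&=\{c\}\cup\{b_j:j\le n\},\\
R(a_\infty)&=\{c\}\cup B,\\
R(d_i)&=\{c,a_\infty\}\cup B\cup\{a_n:n\in\omega,\ i\le n\}\cup\{d_j:i<j\}.
\end{aligned}
$$
Comparisons in the last line are made in $\Omega$. A set is admissible if:

- its traces on $B$ and on $D$ are each finite or cofinite;
- its trace on $A$ is either finite and omits $a_\infty$, or cofinite and contains $a_\infty$.

*This is a general frame.* The admissible sets are closed under Boolean operations. By additivity, it suffices to check closure under $\Diamond$ on each of the four parts. We have $\Diamond\{c\}=A\cup D$. For nonempty admissible $Y$:

- if $Y\subseteq B$ has least index $k$, then $\Diamond Y=\{b_j:j>k\}\cup\{a_n:n\ge k\}\cup\{a_\infty\}\cup D$;
- if $Y\subseteq A$, then $\Diamond Y$ is $D$ when $a_\infty\in Y$, and a finite subset of $D$ otherwise;
- if $Y\subseteq D$, it has a greatest index $k$, and $\Diamond Y=\{d_i:i<k\}$.

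All these sets are admissible.

*Löb's axiom is valid.* Suppose $x$ sees a point of an admissible set $Y$. The set $\{c\}\cup B\cup A$ is closed under successors and contains no infinite $R$-path. If $x$ sees a point of $Y$ in this set, then by transitivity it sees a point of $Y\setminus\Diamond Y$. Otherwise $x$ sees the point of $Y\cap D$ with greatest index, and that point lies in $Y\setminus\Diamond Y$.

*Axiom (6) is valid.* The dead ends are $b_0$ and $c$. Depending on which of them satisfy $q$, the truth set of $\beta$ is empty, the whole frame, $\{c\}$, or $B$.

Suppose $\lambda(p)$ holds at $x$. The first two possibilities are excluded, since they make $\alpha$ false everywhere. In the other two, $\kappa$ defines $A\cup D$ and $\alpha$ defines $A$. If $\beta$ defined $\{c\}$, then $c$ would satisfy $p$. Every point of $A$ sees $c$, so the second conjunct of $\lambda(p)$ would fail. Hence $\beta$ defines $B$.

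Let $k$ be least such that $b_k$ satisfies $p$. Then $\alpha\wedge\neg\Diamond(\beta\wedge p)$ defines $\{a_n:n<k\}$, so $x=d_i$ for some $i<k$. Put $\chi=\Diamond(\beta\wedge p)$. The formula $\beta\wedge\chi$ defines $\{b_j:j>k\}$. The point $d_k$ sees both $b_{k+1}$ and $a_k$, and $a_k$ sees no $b_j$ with $j>k$. Thus $d_k$ satisfies $\lambda(\chi)$. Since $x$ sees $d_k$, axiom (6) holds at $x$.

The frame therefore validates $L_*$. Finally, under the admissible valuation $q\mapsto\{b_0\}$, $p\mapsto\{b_1\}$, the formula $\lambda(p)$ holds at $d_0$, with witnesses $b_1$ and $a_0$. ∎

Thus $L_*$ is $\mathcal{AT}$-complete by Theorem 2(a), although weak second-order logic derives a modal formula that $L_*$ does not contain.
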